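# Exact Gutzwiller phases of Rashba-coupled lattice bosons at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Gutzwiller free energy of the two-dimensional Bose-Hubbard model with Rashba spin-orbit coupling, with no ansatz for the spatial pattern and no cutoff on the occupancy. When the interspin interaction does not exceed the intraspin interaction, the problem reduces exactly to a minimization in one variable. At every chemical potential and temperature, the free energy is that of the model without spin-orbit coupling at hopping $\sqrt{J^2+\lambda^2/2}$. For weaker interspin interaction and $J,\lambda>0$, the only superfluid is a diagonal plane wave. The reported phase-twisted to stripe transition at $\lambda=J$ is a level crossing of the $8\times8$ lattice and is absent in the thermodynamic limit. The proof rests on a Lee-Yang property of the two-component single-site problem. For stronger interspin interaction we prove that the ferromagnetic superfluid survives at small $\lambda$, and that no uniform superfluid is optimal for $\lambda>\sqrt2J$.

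## I. Introduction

Synthetic spin-orbit coupling (SOC) in ultracold gases [1] moves the minima of the single-particle band to finite momenta. The minima are degenerate, so interactions decide which superposition condenses. At weak coupling the answer follows from the quartic Gross-Pitaevskii energy. A single plane wave is selected when the interspin interaction $U_{\uparrow\downarrow}$ is below the intraspin interaction $U$, and a spin-modulated state when it is above [2].

In an optical lattice, strong correlations add Mott insulator (MI) phases, magnetic textures and twisted superfluids [3–6]. The local energy is then no longer quartic in the order parameter, and the transition to the insulator can be of first order [7]. The superfluids of this regime have mostly been identified numerically. Bolukbasi and Iskin found uniform amplitudes and a linearly varying phase at $U_{\uparrow\downarrow}=0.3U$ [8]. Dutta *et al.* compared four variational families. They found a plane wave for $U_{\uparrow\downarrow}<U$, and ferromagnetic or spin-modulated states for $U_{\uparrow\downarrow}>U$ [9].

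Suthar, Kaur, Gautam and Angom [10] carried out an unrestricted Gutzwiller minimization on an $8\times8$ lattice, at zero and finite temperature. For $U_{\uparrow\downarrow}=0.5U$ they reported a transition near $\lambda=J$ from a phase-twisted (PT) superfluid with diagonal momentum to a stripe (ST) superfluid with axial momentum. For $U_{\uparrow\downarrow}=1.5U$ they reported PT and $z$-polarized ferromagnetic (zFM) superfluids. The PT/ST classification has since been used for dipolar bosons [11].

The rigorous results we know concern one component without SOC. There the Gutzwiller ground-state energy is exact at large coordination number [12], and the zero-temperature minimizer is unique up to symmetries [13].

Here we determine the global minimizers for all $U_{\uparrow\downarrow}<U$, at every filling, interaction strength and temperature. This proves the plane-wave picture of Refs. [8,9] against all competing textures and corrects the phase diagram of Ref. [10]. We also show that the threshold $U_{\uparrow\downarrow}=U$ is sharp. The new ingredient is a nonperturbative single-site inequality, which we prove with the contraction method developed for Lee-Yang theorems [14–16].

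Section II defines the model and the variational problem. Section III classifies the states and gives the inequality. Section IV derives the phase diagram, and Sec. V concludes. The two longer proofs are in the appendices.

## II. Model and method

We write $V=U_{\uparrow\downarrow}$, $\Psi_{\mathbf r}=(b_{\mathbf r\uparrow},b_{\mathbf r\downarrow})^T$ and $n=n_\uparrow+n_\downarrow$. The square-lattice Hamiltonian of Ref. [10] is

$$
H=\sum_{\mathbf r}h_{\mathbf r}+\sum_{\mathbf r,\mathbf r'}\Psi^\dagger_{\mathbf r}K_{\mathbf r\mathbf r'}\Psi_{\mathbf r'},\qquad h=e(n)+(V-U)n_\uparrow n_\downarrow, \tag{1}
$$

where $e(n)=Un(n-1)/2-\mu n$. The Hermitian hopping matrix has entries $K_{\mathbf r,\mathbf r+\hat x}=-J+i\lambda\sigma_y$ and $K_{\mathbf r,\mathbf r+\hat y}=-J-i\lambda\sigma_x$. We take $U>0$, $V>-U$ and $J,\lambda\ge0$, not both zero, and set $k_B=1$. The lattice is either infinite or an $L\times L$ torus with $L\ge3$.

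The lower band and its spinor are

$$
E_{\mathbf k}=-2J(\cos k_x+\cos k_y)-2\lambda\sqrt{\sin^2k_x+\sin^2k_y},\qquad \chi_{\mathbf k}=\frac1{\sqrt2}\begin{pmatrix}1\\ e^{i\vartheta_{\mathbf k}}\end{pmatrix}. \tag{2}
$$

Here $\vartheta_{\mathbf k}=\arg(-\sin k_y+i\sin k_x)$, and it can be chosen freely where the bands touch. Let $\varepsilon=-\min E_{\mathbf k}$, taken over the allowed momenta. On the infinite lattice the Cauchy-Schwarz inequality gives

$$
\varepsilon=\varepsilon_\infty=\sqrt{16J^2+8\lambda^2}. \tag{3}
$$

The minima are $(\pm k_0,\pm k_0)$, with $\tan k_0=\lambda/(\sqrt2J)$.

Gutzwiller theory minimizes $\langle H\rangle-TS$ over products of single-site density matrices. At $T=0$ the energy is affine in each factor, so pure states give the same minimum. For a source $\eta\in\mathbb C^2$ define

$$
G(\eta)=T\ln\operatorname{Tr}e^{-(h-\Psi^\dagger\eta-\eta^\dagger\Psi)/T}. \tag{4}
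$$

At $T=0$, $G$ is minus the ground-state energy. The function $G$ is convex, depends symmetrically on $|\eta_\uparrow|$ and $|\eta_\downarrow|$, and grows as $|\eta|^{4/3}$. It is analytic for $T>0$. For $T=0$ it is analytic where $\eta_\uparrow\eta_\downarrow\ne0$, because the ground state is then simple by the Perron-Frobenius theorem.

The least on-site free energy compatible with an order parameter $\phi=\langle\Psi\rangle$ is

$$
\Gamma(\phi)=\max_\eta\,[\,2\operatorname{Re}\eta^\dagger\phi-G(\eta)\,]. \tag{5}
$$

The Gibbs variational principle shows that this is a lower bound. It is attained by the Gibbs state at the maximizing $\eta$, or at $T=0$ by a mixture of ground states. The function $\Gamma$ is finite and convex, hence continuous. The Gutzwiller problem is therefore to minimize

$$
F[\phi]=\overline{\Gamma(\phi_{\mathbf r})+\phi_{\mathbf r}^\dagger(K\phi)_{\mathbf r}}\,. \tag{6}
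$$

On the torus the bar is the average over sites. On the infinite lattice it is the mean in an arbitrary translation-invariant ensemble of fields with $\overline{|\phi|^2}<\infty$, and statements about fields hold with probability one. Averaging over translations shows that this includes all periodic and quasiperiodic textures.

## III. Quantum phases and order parameters

A state is *normal* if $\phi\equiv0$ and *superfluid* otherwise. Normal states include the MI and the normal fluid (NF). We call a spinor *balanced* if $|\phi_\uparrow|=|\phi_\downarrow|$ and *polarized* if one component vanishes. A superfluid is *uniform* if $\phi_{\mathbf r}=e^{i\alpha_{\mathbf r}}\xi$ for a fixed spinor $\xi\ne0$.

The PT, ST and zero-momentum (ZM) superfluids are balanced plane waves with diagonal, axial and zero momentum, respectively. The zFM superfluid is constant and polarized. As in Ref. [10], "stripe" refers to the pattern of the phase and not to a density modulation.

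For balanced and polarized sources of strength $u\ge0$, put $g_b(u)=G(u/\sqrt2,u/\sqrt2)$ and $g_z(u)=G(u,0)$. For $\nu=b,z$ define

$$
f_\nu(\varepsilon)=\min_{u\ge0}\left[\frac{u^2}{\varepsilon}-g_\nu(u)\right],\qquad \varepsilon_\nu=\inf_{u>0}\frac{u^2}{g_\nu(u)-g_\nu(0)}. \tag{7}
$$

For $\varepsilon<\varepsilon_\nu$ the only minimizer is $u=0$. For $\varepsilon>\varepsilon_\nu$ every minimizer is positive.

The following result, proved in Appendix A, decides which spin direction a site prefers.

**Theorem 1.** *Let $s=|\eta|^2>0$ and $p=|\eta_\uparrow\eta_\downarrow|^2\in[0,s^2/4]$. For every $\mu$ and $T\ge0$, at fixed $s$, the function $G$ is strictly increasing in $p$ if $V<U$, constant if $V=U$, and strictly decreasing if $V>U$. In the last case $g_z(|\eta|)-G(\eta)\ge cp$, with $c>0$ uniform for $s$ in compact subsets of $(0,\infty)$.*

At $V=0$ the components decouple, and the theorem says that the one-component $G$ is strictly concave in the squared source. At $T=0$ this special case is the convexity statement in Theorem 1(b) of Ref. [13], obtained there from a Griffiths-type inequality.

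## IV. Results and discussion

### A. $U_{\uparrow\downarrow}\le U$

**Theorem 2.** *Let $V\le U$, with $\mu$ and $T\ge0$ arbitrary.*

*(a) On every torus and on the infinite lattice, $\min F=f_b(\varepsilon)$.*

*(b) If $V<U$, every minimizer is balanced at each site and is a superposition of lowest eigenvectors of $K$.*

*(c) If $V<U$ and $J,\lambda>0$, every minimizer on the infinite lattice has the form*

$$
\phi_{\mathbf r}=\frac{u_*}{\varepsilon}\,e^{i\alpha}\chi_{\mathbf q}\,e^{i\mathbf q\cdot\mathbf r},\qquad \mathbf q\in\{(\pm k_0,\pm k_0)\}, \tag{8}
$$

*where $u_*$ is a minimizer in Eq. (7) for $\nu=b$.*

*Proof.* Split the functional as

$$
F=\overline{\phi^\dagger(K+\varepsilon)\phi}+\overline{\Gamma(\phi)-\varepsilon|\phi|^2}. \tag{9}
$$

The first term is nonnegative. In the second, choose $\eta=\varepsilon\phi$ in Eq. (5) and apply Theorem 1:

$$
\Gamma(\phi)-\varepsilon|\phi|^2\ \ge\ \varepsilon|\phi|^2-G(\varepsilon\phi)\ \ge\ \varepsilon|\phi|^2-g_b(\varepsilon|\phi|)\ \ge\ f_b(\varepsilon). \tag{10}
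$$

Hence $F\ge f_b(\varepsilon)$.

If $u_*=0$, the normal state attains this bound. If $u_*>0$, then $g_b'(u_*)=2u_*/\varepsilon$. Take a lowest momentum $\mathbf q$, and put each site in the equilibrium state of the source $\eta_{\mathbf r}=u_*\chi_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$. By spin-exchange symmetry its order parameter is $g_b'(u_*)\eta_{\mathbf r}/(2u_*)=\eta_{\mathbf r}/\varepsilon$. The first term of Eq. (9) then vanishes, and all of Eq. (10) is saturated. This proves (a).

Any minimizer must saturate these bounds. For $V<U$ the middle inequality in Eq. (10) is strict unless $\phi$ is balanced. The first term of Eq. (9) vanishes only if the Fourier (spectral) measure of $\phi$ is carried by the minima of the lower band. This proves (b), and gives $\phi_{\mathbf r}=\sum_{\mathbf q}A_{\mathbf q}\chi_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$.

For (c), balance at every site means

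$$
\sum_{\mathbf q,\mathbf q'}A_{\mathbf q}A^*_{\mathbf q'}\left[1-e^{i(\vartheta_{\mathbf q}-\vartheta_{\mathbf q'})}\right]e^{i(\mathbf q-\mathbf q')\cdot\mathbf r}=0. \tag{11}
$$

Suppose that at least two amplitudes are nonzero. Order the occupied momenta by their projection on a generic direction, and let $\mathbf q$ and $\mathbf q'$ be the largest and the smallest. No other pair has the same difference. This also holds modulo $2\pi$, since $k_0<\pi/2$ places all differences in $(-\pi,\pi)^2$. The corresponding coefficient in Eq. (11) must therefore vanish. That is impossible, because the four angles $\vartheta_{\mathbf q}$ are distinct. So at most one momentum is occupied, and Eq. (10) fixes its amplitude. ∎

The proof of (a) and (b) uses little about the lattice. It applies in any dimension to finite-range intersite hopping whose Bloch matrix has no $\sigma_z$ term, including any mixture of Rashba and Dresselhaus couplings.

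#### 1. Phase boundary

Let $J_0(\mu,T)=\varepsilon_b/4$ be the critical hopping at $\lambda=0$. By Eqs. (3) and (7), the superfluid boundary on the infinite lattice is the ellipse

$$
J_c^2+\tfrac12\lambda^2=J_0(\mu,T)^2. \tag{12}
$$

For a continuous transition this is the line on which the quadratic Landau coefficient vanishes, the criterion used in Ref. [9]. Theorem 2 shows that Eq. (12) is the global boundary whatever the order of the transition. It therefore covers the spin-degenerate odd lobes and the first-order parts of the even lobes [7].

The perturbative formula quoted in Ref. [10] equals $(J_0+J_c)/2$. It has the correct end point $\lambda=\sqrt2J_0$, but gives only half of the shift in the critical hopping.

#### 2. Finite lattices and the stripe state

By Theorem 2(b), the condensate momentum for $V<U$ is fixed by the single-particle spectrum alone. For $L=8$, reflections and the map $k_i\to\pi-k_i$ reduce the search to components in $\{0,\pi/4,\pi/2\}$. For $J>0$ the point $(\pi/2,0)$ always lies above $(\pi/4,\pi/4)$. Comparing the other five points gives the following sequence, up to lattice symmetries.

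| Range of $\lambda/J$ | Momentum | $\varepsilon/2$ |
|---|---|---|
| $0$ to $\sqrt2-1$ | $(0,0)$ | $2J$ |
| $\sqrt2-1$ to $1$ | $(\pi/4,0)$ | $(1+1/\sqrt2)J+\lambda/\sqrt2$ |
| $1$ to $\sqrt2+\sqrt3$ | $(\pi/4,\pi/4)$ | $\sqrt2J+\lambda$ |
| $\sqrt2+\sqrt3$ to $2+\sqrt3$ | $(\pi/2,\pi/4)$ | $J/\sqrt2+\sqrt{3/2}\,\lambda$ |
| above $2+\sqrt3$ | $(\pi/2,\pi/2)$ | $\sqrt2\lambda$ |

The argument following Eq. (11) applies inside the second and third ranges. The first three rows are therefore exactly the ZM, ST and PT states. On this lattice **the PT-ST transition lies exactly at $\lambda=J$**, for all $\mu$, $T$ and $V<U$.

This accounts for the data of Ref. [10]. The critical hoppings reported there are $J/U=0.02,\,0.03,\,0.04$ for $\lambda/U=0.02,\,0.03,\,0.04$. At $\lambda=0.02U$ the reported states are PT at $J=0.015U$, ST at $J=0.04U$ and ZM at $J=0.1U$. All agree with the table. (The inequalities for $\lambda/J$ in the text of Ref. [10] are reversed relative to these data.)

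For general $L$, the diagonal satisfies $-E_{(k,k)}\ge\varepsilon_\infty\cos(k-k_0)$. Hence $\varepsilon\ge\varepsilon_\infty\cos(\pi/L)$. On an axis, $-E_{\mathbf k}\le2J+2R$ with $R=\sqrt{J^2+\lambda^2}$. Since $(2J+2R)^2=\varepsilon_\infty^2-4(R-J)^2$, an ST or ZM minimizer requires

$$
2\left(\sqrt{J^2+\lambda^2}-J\right)\le\varepsilon_\infty\sin(\pi/L). \tag{13}
$$

For large $L$ this confines both states to $\lambda/J\lesssim\sqrt{4\pi/L}$. Neither survives at fixed $\lambda>0$ as $L\to\infty$.

### B. $U_{\uparrow\downarrow}>U$

Each site now prefers a polarized condensate, while the SOC prefers a balanced or rotating spin. Appendix B proves the following.

**Theorem 3.** *Let $V>U$ on the infinite lattice, with $\mu$ and $T\ge0$ arbitrary.*

*(a) The free energy obeys $f_z(\varepsilon_\infty)\le\inf F\le f_z(\max\{4J,\,2\sqrt2\lambda\})$.*

*(b) No uniform balanced superfluid is a minimizer. If $\lambda>\sqrt2J$, no uniform superfluid of any polarization is a minimizer.*

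*(c) If $4J>\varepsilon_z$, there is a $\lambda_1>0$ such that every minimizer is a zFM state for $\lambda<\lambda_1$.*

Thus $V=U$ is the exact limit of the PT phase at every filling and temperature. The zFM state of Refs. [9,10] persists in the thermodynamic limit, unlike the ZM state for $V<U$. For $\lambda>\sqrt2J$, the condensate of any superfluid minimizer must vary in spin direction or in magnitude.

The bounds in (a) coincide at $\lambda=0$ and at $J=0$. At $T=0$, $g_z$ is the function of the one-component model (Appendix A). The $n$th Mott lobe of that model has its tip at $\varepsilon_z=(\sqrt{n+1}-\sqrt n)^2U$, as follows from Theorem 1(c) of Ref. [13]. Hence the lobe MI$(n)$ disappears from the $J$-$\mu$ plane exactly at

$$
\lambda=\frac{(\sqrt{n+1}-\sqrt n)^2}{2\sqrt2}\,U. \tag{14}
$$

For $n=1,2,3$ this gives $0.0607U$, $0.0357U$ and $0.0254U$, independently of $V>U$. In Ref. [10] these lobes are found to be absent at $\lambda\approx0.065U$, $0.04U$ and $0.03U$, respectively.

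### C. Finite-temperature results

For $V\le U$, the whole free energy depends on $J$ and $\lambda$ only through $J_{\rm eff}=\sqrt{J^2+\lambda^2/2}$. The density, compressibility, entropy, transition temperatures and order of each transition are those of the mixture without SOC at hopping $J_{\rm eff}$.

For $V<U$, heating cannot change the condensate momentum. In the normal region each site is in the Gibbs state of $h$, so the MI-NF crossover inside that region is independent of $J$ and $\lambda$. The return of insulating regions on heating, seen in Ref. [10], requires $J_0(\mu,T)$ to rise above $J_{\rm eff}$ (above $\varepsilon/4$ on a finite lattice). It is therefore inherited from the model without SOC.

At fixed $J$, $\mu$ and $T$, increasing $\lambda$ never destroys the superfluid. This is compatible with the lowering of $T_c$ in Ref. [9], where $J^2+\lambda^2$ is held fixed and $J_{\rm eff}$ decreases.

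## V. Conclusions

For $U_{\uparrow\downarrow}\le U$ we have reduced the unrestricted Gutzwiller problem to the one-variable minimization (7), at all temperatures. For $U_{\uparrow\downarrow}<U$ and $J,\lambda>0$, the only superfluid is the diagonal plane wave, and its boundary is the ellipse (12). The stripe superfluid of Ref. [10] results from momentum quantization. For $U_{\uparrow\downarrow}>U$ we have established the zFM phase at weak SOC and excluded all uniform superfluids for $\lambda>\sqrt2J$. We have not determined the optimal modulated texture in that regime.

These results concern single-site Gutzwiller theory. They do not describe superexchange order in the insulator, cluster corrections, or the phase fluctuations that remove true condensation in two dimensions at $T>0$.

## Appendix A: Proof of Theorem 1

We use three classical facts.

1. *Grace-Walsh-Szegő theorem* [17]. Consider a symmetric polynomial that is affine in each variable. Any value it takes with all variables in a disc or half-plane is also taken at some point $(z,\dots,z)$ with $z$ in the same region.
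2. *Lee-Yang theorem* [14]. For $0<\gamma\le1$, all zeros of $Q_n(a)=\sum_k\binom nk\gamma^{k(n-k)}a^k$ lie on $|a|=1$.
3. *Laguerre's theorem* [17]. For $0<q\le1$, multiplying the $k$th coefficient of a real polynomial by $q^{k^2}$ preserves the property that all zeros are real.

Applying the third fact to $(1+\gamma^na)^n$ with $q=1/\gamma$ shows that all zeros of $Q_n$ are negative when $\gamma\ge1$.

### 1. Expansion in histories of the total occupancy

The case $V=U$ follows from spin-rotation invariance, so let $V\ne U$. Take $\eta_\uparrow,\eta_\downarrow\ge0$ and $X=\sum_\alpha\eta_\alpha(b_\alpha+b_\alpha^\dagger)$. Expand $Z=\operatorname{Tr}e^{-(h-X)/T}$ in its Dyson series. All terms are nonnegative in the Fock basis. The series can therefore be rearranged freely, and a Fock cutoff can be removed by monotone convergence.

Fix the time intervals $\tau_j$ and the closed history $n_0,n_1,\dots,n_{2m}=n_0$ of the total occupancy, with steps $\pm1$. Its weight is $\prod_je^{-\tau_je(n_j)}$ times

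$$
W(\eta)=\operatorname{Tr}\,[D_0XD_1X\cdots XD_{2m}]. \tag{A1}
$$

Here $D_j$ equals $\gamma_j^{\,n_\uparrow n_\downarrow}$ on the sector $n=n_j$ and vanishes elsewhere, with $\gamma_j=e^{\tau_j(U-V)}$. We show that every $W$ is monotone in $p$. We may assume $m\ge1$.

Regard $W$ as a polynomial in complex $\eta_\uparrow,\eta_\downarrow$, without complex conjugation, and put $s=\eta_\uparrow^2+\eta_\downarrow^2$ and $p=\eta_\uparrow^2\eta_\downarrow^2$. The polynomial is homogeneous of degree $2m$, symmetric, and even in each variable. Its $\eta_\uparrow^{2m}$ coefficient $C$ is positive. It can thus be factorized as

$$
W=C\,s^m\prod_l\left(1+c_l\,p/s^2\right), \tag{A2}
$$

with at most $m/2$ nonzero complex numbers $c_l$.

### 2. Location of the zeros

Let $\mathcal D$ be the half-plane $\operatorname{Re}z>0$ if $V<U$, and the disc $|z|<1$ if $V>U$. We claim that $W(1,z)\ne0$ for $z\in\mathcal D$. The argument uses Asano contractions [15], in the tensor language of Ref. [16].

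Identify the $n$-particle sector with the symmetric tensors in $(\mathbb C^2)^{\otimes n}$. Then $D_j$, composed with the symmetrizer, is a tensor with $2n_j$ indices. Up to positive factors, creation appends $\eta$ and symmetrizes, while annihilation contracts one index with $\eta$. So, up to a positive constant, $W$ is obtained by contracting pairs of indices in the product of the $D_j$ and inserting $\eta$ into the $2m$ indices that remain.

Call a tensor *zero-free* if inserting vectors $(1,z_i)$ into its indices never gives zero when all $z_i\in\mathcal D$.

*Each $D_j$ is zero-free.* Apply the Grace-Walsh-Szegő theorem to its incoming indices and then to its outgoing indices. Every value equals $Q_{n_j}(zz')$, with $\gamma=\gamma_j$, for some $z,z'\in\mathcal D$. If $V<U$, then $\gamma_j\ge1$ and $zz'\notin(-\infty,0]$. If $V>U$, then $\gamma_j\le1$ and $|zz'|<1$. In both cases the value is nonzero. Tensor products of zero-free tensors are clearly zero-free.

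*The contractions preserve this property.* Use the basis $(e_0,e_1)=(e_\uparrow,e_\downarrow)$ if $V>U$, and $e_{0,1}=(e_\uparrow\pm e_\downarrow)/\sqrt2$ if $V<U$. Both are real and orthonormal, so contraction has its usual form. The allowed vectors are proportional to $e_0+\zeta e_1$ with $|\zeta|<1$.

Contracting two indices replaces $a+b\zeta+c\zeta'+d\zeta\zeta'$ by $a+d$, where the coefficients depend on the remaining variables. The quadratic obtained by setting $\zeta'=\zeta$ has no root in the unit disc. Hence $a\ne0$ and $|d|\le|a|$, so that $a+td\ne0$ for $0\le t<1$. By Hurwitz's theorem, $a+d$ is either nowhere zero or identically zero. The latter is excluded, because in the spin basis all tensor entries are nonnegative and the all-$\uparrow$ entry is positive. This proves the claim.

For each $c_l$ choose $z$ with $(z+1/z)^2=-c_l$. Equation (A2) gives $W(1,z)=0$.

- If $V<U$, the claim and evenness force $z$ to be imaginary. Hence $c_l>0$.
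- If $V>U$, the claim and spin exchange force $|z|=1$. Hence $-4\le c_l<0$.

For real sources $0\le p/s^2\le1/4$, so every factor in Eq. (A2) is nonnegative. Thus $W$ is nondecreasing in $p$ for $V<U$ and nonincreasing for $V>U$.

### 3. Strict monotonicity

The history $0,1,2,1,0$ has

$$
W=2s^2+4(\gamma_2-1)p. \tag{A3}
$$

Its slope in $p$ has strictly the sign of $U-V$. All other histories are monotone in the same direction. For $T>0$ this proves the theorem, including the linear bound, since $Z$ is bounded on compact sets of sources.

For $T=0$ and $p>0$, the normalized ground state $\psi$ is simple and strictly positive. Its energy $E=-G$ lies strictly below the spectrum of $H'$, the restriction of $h-X$ to $n\ge1$. Eliminating these sectors from the eigenvalue equation gives

$$
-E=\Sigma(E,p)\equiv\langle0|X(H'-E)^{-1}X|0\rangle,\qquad 1+\partial_E\Sigma=\langle0|\psi\rangle^{-2}. \tag{A4}
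$$

Differentiating at fixed $s$ yields $\partial_pG=\langle0|\psi\rangle^2\,\partial_p\Sigma$.

Write the resolvent as $\int_0^\infty e^{-\tau(H'-E)}d\tau$ and expand as before. Then $\Sigma$ is a positive combination of the polynomials $W$ for histories that leave the vacuum and return to it once. The history in Eq. (A3) contributes to $\partial_p\Sigma$ the amount

$$
\frac{4}{[e(1)-E]^2}\left[\frac1{e(2)+V-U-E}-\frac1{e(2)-E}\right]. \tag{A5}
$$

All denominators are positive, so this has strictly the sign of $U-V$. No other history contributes with the opposite sign. Strict monotonicity follows, and it extends to the end points by continuity.

It remains to prove the linear bound for $V>U$ at $T=0$. At $\eta_\downarrow=0$ the number $n_\downarrow$ is conserved. Apply the map $|n_\uparrow,n_\downarrow\rangle\mapsto|n_\uparrow+n_\downarrow,0\rangle$ to the positive ground state of a sector with $n_\downarrow\ge1$. It does not raise $\langle h\rangle$, and it strictly increases $\langle X\rangle$. The ground state therefore lies in the sector $n_\downarrow=0$, is simple, and overlaps the vacuum. Thus $\langle0|\psi\rangle$ and expression (A5) are continuous and nonzero down to $p=0$. Compactness gives $\partial_pG\le-c$. ∎

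## Appendix B: Proof of Theorem 3

Here $V>U$ and $\varepsilon=\varepsilon_\infty$. Write $(|\phi_\uparrow|,|\phi_\downarrow|)=|\phi|(\cos\frac\theta2,\sin\frac\theta2)$. By spin exchange we may take $0\le\theta\le\pi/2$.

### 1. Preliminaries

*At fixed $|\phi|$, the function $\Gamma$ is nondecreasing in $\theta$.* Let $\theta'<\theta$. By symmetry, the maximizing source for $\theta'$ in Eq. (5) can be taken with angle $\beta'\le\pi/2$ and with its phases aligned with those of $\phi$. For $\theta$, use a source of the same norm with angle $\beta=\min(\beta'+\theta-\theta',\pi/2)$. The overlap term does not decrease, because $|\beta-\theta|\le|\beta'-\theta'|$. By Theorem 1, $G$ does not increase, because $\beta\ge\beta'$. This proves the statement.

Our trial fields are

$$
\phi_{\mathbf r}=|\phi|\,e^{-i\psi_j\sigma/2}\,e_\uparrow,\qquad j=r_x+r_y,\qquad \sigma=\frac{\sigma_x-\sigma_y}{\sqrt2}, \tag{B1}
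$$

with real angles $\psi_j$. Their spin polarization is $\cos\psi_j$. The two forward hopping matrices sum to $-(\varepsilon/2)e^{ik_0\sigma}$. The kinetic energy per site is therefore $-\varepsilon|\phi|^2\mathcal K$, where

$$
\mathcal K=\overline{\cos\left[k_0-(\psi_{j+1}-\psi_j)/2\right]}. \tag{B2}
$$

### 2. Part (a)

The lower bound follows from Eqs. (9) and (10), now with $G\le g_z$. The choices $\psi_j=0$ and $\psi_j=\pi j$ are polarized at every site. They give $\varepsilon\mathcal K=4J$ and $2\sqrt2\lambda$, respectively. Choosing the amplitude as in the proof of Theorem 2(a) gives the upper bound.

### 3. Part (b)

Suppose that a uniform balanced superfluid is a minimizer. For balanced fields, Eq. (10) and the plane-wave construction hold for every $V$. Hence $u_*=\varepsilon|\phi|>0$ minimizes Eq. (7), and

$$
\Gamma(\phi)=u_*g_b'(u_*)-g_b(u_*)>-G(0).
$$

The inequality holds because $g_b$ is convex, analytic for $u>0$ and superlinear, hence strictly convex.

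A polarized spinor of the same norm has $\Gamma=\max_u[2u|\phi|-g_z(u)]$. This is strictly below $\Gamma(\phi)$: by the last display if the maximum is at $u=0$, and by $g_z<g_b$ otherwise. Now take the spiral $\psi_j=2k_0j+\psi_0$, with $\psi_0$ uniformly distributed. It has $\mathcal K=1$. By monotonicity and continuity of $\Gamma$, it has strictly smaller $\overline\Gamma$. This contradicts minimality.

Next let $\lambda>\sqrt2J$, so that $k_0>\pi/4$, and consider a uniform state with $\theta<\pi/2$ and unit spin vector $\mathbf m$. Whatever its phases, its kinetic energy per site is at least

$$
-2|\phi|^2\left(\sqrt{J^2+\lambda^2m_y^2}+\sqrt{J^2+\lambda^2m_x^2}\right)\ge-\varepsilon|\phi|^2\mathcal K_0,\qquad \mathcal K_0^2=1-\sin^2k_0\cos^2\theta.
$$

It suffices to find a field (B1) with $|\cos\psi_j|\ge\cos\theta$ for all $j$ and $\mathcal K>\mathcal K_0$. There are three cases.

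*(i) $\theta\ge\pi/6$.* Put $\omega=\pi/2-\theta\in(0,\pi/3]$. Start from the spiral, and move each $\psi_j$ that lies within $\omega$ of an odd multiple of $\pi/2$ to the nearest allowed angle. The shifts $\delta_j$ have $\overline{\delta^2}=2\omega^3/(3\pi)$. Hence

$$
\mathcal K\ge1-\tfrac18\,\overline{(\delta_{j+1}-\delta_j)^2}\ge1-\frac{\omega^3}{3\pi},\qquad \mathcal K_0\le1-\tfrac14\sin^2\omega.
$$

The function $\omega^3/\sin^2\omega$ is increasing, and at $\pi/3$ it is below $1.54<3\pi/4$. Thus $\mathcal K>\mathcal K_0$.

*(ii) $\cos\theta>\cot k_0$.* The choice $\psi_j=\pi j$ gives $\mathcal K=\sin k_0>\mathcal K_0$.

*(iii) $\theta<\pi/6$ and $\cos\theta\le\cot k_0$.* Here $t=\sin\theta$ lies in $(0,1/2)$. Use the angles $-\theta,\ \theta,\ \pi-\theta,\ \pi+\theta,\dots$, which give $\mathcal K=\frac12(\cos k_0+\sin k_0)(\cos\theta+\sin\theta)$. We have $\sin2k_0\ge\cot k_0\ge1-t^2$ and $\sin2\theta\ge\sqrt3\,t$. Therefore

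$$
\mathcal K^2\ge\tfrac14(2-t^2)(1+\sqrt3\,t)>\tfrac12(1+t^2)\ge\mathcal K_0^2 .
$$

### 4. Part (c)

Let $w=\min(|\phi_\uparrow|,|\phi_\downarrow|)$. There is a $\Delta>0$, independent of $\lambda$, such that

$$
\Gamma(\phi)-4J|\phi|^2\ \ge\ 4J|\phi|^2-G(4J\phi)\ \ge\ f_z(4J)+\Delta w^2. \tag{B3}
$$

The second inequality holds near $\phi=0$ because $-G(0)>f_z(4J)$. It holds at large $|\phi|$ by quadratic growth. In between it follows from the linear bound of Theorem 1.

On a bond, denote the components at its two ends by $(a,d)$ and $(a',d')$. Here $a=\phi_\uparrow$, while $d=\phi_\downarrow$ on $x$ bonds and $d=-i\phi_\downarrow$ on $y$ bonds. Let $\kappa=1$ if $|a|\ge|d|$ and $\kappa=-1$ otherwise. Then $\overline{\phi^\dagger(K+4J)\phi}$ is the sum, over the two bond directions, of the mean of

$$
B=J|a-a'|^2+J|d-d'|^2+2\lambda\operatorname{Re}\left[a^*d'-a'^*d+\kappa\,a^*d-\kappa'a'^*d'\right].
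$$

The last two terms have been added, and they cancel in the mean. Assume $\lambda\le J/2$.

If $\kappa=\kappa'=1$, the bracket equals $(a-a')^*(d+d')$. Completing the square gives $B\ge-(2\lambda^2/J)(w^2+w'^2)$. The case $\kappa=\kappa'=-1$ is symmetric.

If $\kappa\ne\kappa'$, the last term of $B$ is at least $-\lambda[(|a|+|a'|)^2+(|d|+|d'|)^2]$. Each spin component is the smaller one at one end of the bond. To each component apply

$$
J(A-w)^2-\lambda(A+w)^2\ge-\frac{4J\lambda}{J-\lambda}\,w^2,
$$

which holds for all real $A$.

In all cases $B\ge-8\lambda(w^2+w'^2)$. Each site belongs to four bonds, so

$$
F\ge f_z(4J)+(\Delta-32\lambda)\,\overline{w^2}.
$$

The zFM state attains $f_z(4J)$. For $\lambda<\lambda_1=\min(J/2,\Delta/32)$, a minimizer must therefore have $w=0$ everywhere. Then $B=J|\phi-\phi'|^2$ on bonds of equal polarization, and $B\ge(J-\lambda)(|\phi|^2+|\phi'|^2)$ on the others. Minimality forces $B=0$ on every bond and equality in Eq. (B3) at every site. The field is thus constant, nonzero and polarized. ∎
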